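# Triply Robust Panel Estimation with Estimated Weights and Arbitrary Regression Adjustments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athey, Imbens, Qu and Viviano bound the bias of their triply robust panel (TROP) estimator by a product of unit imbalance, time imbalance, and misspecification of a regression adjustment. They hold the weights fixed and assume that the mean of the adjustment lies exactly in the span of the true factors. We show that this assumption can fail for their penalized estimator, which can remain biased under exact unit balance. We then give a modified estimator that needs neither restriction. Its realized error obeys a triple product bound with weights estimated on the same sample, with any adjustment fitted to the pre-treatment control outcomes, and with any number of factors of any strength. The product is minimax optimal. With sample splitting, the bias becomes a product of $m+2$ factors for any $m$. For general assignment patterns we compute the exact error that balancing cannot remove. It vanishes for all weights if and only if adoption is staggered, up to a reordering of periods.

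**Keywords:** Panel data, Factor models, Synthetic controls, Multiple robustness, Minimax estimation

## 1 Introduction

Panel estimators of causal effects remove latent confounding in three ways. Synthetic control reweights units [1]. Synthetic difference-in-differences (SDID) also reweights periods [3]. Matrix completion fits a factor model [5]. Athey, Imbens, Qu and Viviano [6], henceforth AIQV, combine the three. For untreated outcomes with mean $\mathbf L=\Gamma\Lambda^\top$, their Theorem 5.1 gives

$$
\big|\mathbb E[\hat\tau-\tau\mid \mathbf L]\big|\le\|\Delta^u\|\times\|\Delta^t\|\times\|B\|. \tag{1}
$$

Here $\Delta^u$ and $\Delta^t$ are the imbalances left by the unit and time weights. The matrix $B$ is defined by their Assumption 2, which requires the adjustment to satisfy $\mathbb E[\widehat{\mathbf L}\mid\mathbf L]=\Gamma(I+B)\Lambda^\top$. We call this the *span condition*.

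Three questions remain. First, the weights in (1) are fixed, whereas in applications they are estimated. Second, the span condition is motivated by rotation invariance, which missing cells and unequal weights destroy. Third, the bound concerns one treated cell, and it is not known whether it can be improved.

The second concern is substantive. Proposition 1 exhibits a noiseless one-factor panel in which the distance weights of AIQV balance the units exactly, yet their penalized estimator has an error that does not vanish with the sample size.

Our main result, Theorem 1, restores triple robustness by changing how the adjustment enters the estimator. We use the fitted matrix only to predict the bias of SDID from the observed imbalances. The realized error is then at most

$$
\text{unit imbalance}\times\text{time imbalance}\times\text{spectral error of the adjustment},
$$

plus sampling error. No span, rank or factor strength condition is imposed, and the weights may be estimated without sample splitting. Theorem 2 shows that no estimator improves on this product in the worst case. Theorem 3 gives an exact bias formula under sample splitting and extends it to any number of adjustments. Theorem 4 determines which assignment patterns admit exact robustness.

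This paper relates to three strands of work. Product bounds in two imbalances appear in [3, 12], and regression augmentation of balancing weights in [8]. The analysis in [3] covers the weights produced by one specific program, while ours covers essentially any rule. Entrywise results for factor models, such as [16, 19], take the rank as known and require singular values above the noise level. Weak factors are studied in [4, 20], and [2] gives bias-aware intervals from a user-supplied bound on the imputation error. To our knowledge, no earlier result gives a triple product bound for panel counterfactuals without the span condition.

Several tools are borrowed. Our correction has the form of a CUR approximation with a regularized core, and Lemma 1 is a perturbation bound of the kind studied in [9, 10, 13]. The same bilinear form links horizontal and vertical regression in [17]. Bias reduction through an estimated inverse, and its iteration, come from higher-order influence functions [15]; see [21] for robustness to any one of several nuisance estimates in cross-sections. Treating the adjustment as a black box follows [7].

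Section 2 defines the estimator, Section 3 analyzes it, Section 4 gives the extensions, and Section 5 concludes. Proofs are in Section 6.

## 2 The Estimator

### 2.1 Set Up and Estimand

There are $N_0$ control units and $T_0$ pre-treatment periods. A further $N_1$ units are treated in the last $T_1$ periods. The estimand $\tau$ is the average of $Y_{it}(1)-Y_{it}(0)$ over the treated cells. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix.

**Assumption 1.** For nonrandom $\alpha_i,\beta_t\in\mathbb R$ and $\Gamma_i,\Lambda_t\in\mathbb R^K$, with $K$ arbitrary,

$$
Y_{it}(0)=\alpha_i+\beta_t+\Gamma_i^\top\Lambda_t+\varepsilon_{it}.
$$

Let $\Gamma_0\in\mathbb R^{N_0\times K}$ stack the control loadings and $\Lambda_0\in\mathbb R^{T_0\times K}$ the pre-treatment factors. By redefining the fixed effects, we take their columns to have mean zero. Put $A=\Gamma_0\Lambda_0^\top$. Let $\Gamma_{\rm tr}$ and $\Lambda_{\rm post}$ be the averages over treated units and treated periods.

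The data enter through four objects:

- the $N_0\times T_0$ block $Y_0$ of pre-treatment control outcomes;
- the average pre-treatment path $y^u\in\mathbb R^{T_0}$ of the treated units;
- the post-treatment averages $y^t\in\mathbb R^{N_0}$ of the control units;
- the average $\bar y$ over the treated cells.

The corresponding shocks are $\varepsilon_0,\varepsilon^u,\varepsilon^t,\bar\varepsilon$. The counterfactual mean $\mu$ is the average of $Y_{it}(0)-\varepsilon_{it}$ over the treated cells, so $\tau=\bar y-\mu-\bar\varepsilon$.

Unit weights $\omega\in\mathbb R^{N_0}$ and time weights $\theta\in\mathbb R^{T_0}$ each sum to one. Their imbalances are

$$
\Delta^u=\Gamma_{\rm tr}-\Gamma_0^\top\omega,\qquad \Delta^t=\Lambda_{\rm post}-\Lambda_0^\top\theta .
$$

The SDID estimator with these weights satisfies

$$
\hat\tau^{\rm SDID}=\bar y-\omega^\top y^t-\theta^\top y^u+\omega^\top Y_0\theta=\tau+\Delta^{u\top}\Delta^t+\xi, \tag{2}
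$$

where $\xi=\bar\varepsilon-\omega^\top\varepsilon^t-\theta^\top\varepsilon^u+\omega^\top\varepsilon_0\theta$.

### 2.2 The Corrected Estimator

A *regression adjustment* is any estimate $\hat A$ of $A$ with zero row and column sums. Centering an estimate in this way never increases its spectral error. For $\lambda>0$ define

$$
G=(\hat A^\top\hat A+\lambda^2I)^{-1}\hat A^\top,\qquad \hat a=y^u-Y_0^\top\omega,\qquad \hat b=y^t-Y_0\theta .
$$

The vectors $\hat a$ and $\hat b$ are the observed imbalances. We predict the bias in (2) by $\hat c=\hat a^\top G\hat b$ and, for a threshold $\zeta\ge0$, set

$$
\hat\tau=\hat\tau^{\rm SDID}-\operatorname{sign}(\hat c)\,(|\hat c|-\zeta)_+ . \tag{3}
$$

This estimator belongs to the class analyzed by AIQV. For $\zeta=0$ it is their balancing representation with $\widehat{\mathbf L}_{it}=Y_{i,\rm pre}\,G\,Y_{{\rm co},t}$. The threshold multiplies that matrix by a scalar in $[0,1]$.

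### 2.3 Choice of the Weights and the Threshold

**Assumption 2.**

(a) $\omega$ is a function of the pre-treatment outcomes of all units, $\theta$ is a function of the control units' outcomes in all periods, and $(\hat A,\lambda)$ is a function of $Y_0$.

(b) For all vectors $v$,

$$
\mathbb E[e^{v^\top\varepsilon^u}\mid\text{control outcomes}]\le e^{\sigma_u^2\|v\|^2/2},\qquad
\mathbb E[e^{v^\top\varepsilon^t}\mid\text{pre-treatment outcomes}]\le e^{\sigma_t^2\|v\|^2/2}.
$$

(c) $\mathbb P(\|\varepsilon_0\|>\nu)\le\delta$ for given $\nu>0$ and $\delta\in(0,1)$.

Part (a) covers the SDID weights and the distance weights of AIQV. For independent sub-Gaussian shocks with scale $\sigma$, part (b) holds with $\sigma_u=\sigma/\sqrt{N_1}$ and $\sigma_t=\sigma/\sqrt{T_1}$.

Part (c) allows dependence within the control block. If $\mathbb Ee^{\langle M,\varepsilon_0\rangle}\le e^{\sigma^2\|M\|_F^2/2}$ for all matrices $M$, a union bound over $1/4$-nets [18, Section 4.4] gives (c) with

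$$
\nu=2\sigma\{2(N_0+T_0)\log9+2\log(1/\delta)\}^{1/2}.
$$

With $\kappa=2\sqrt{\log(2/\delta)}$, $\eta_u=\kappa\sigma_u+\nu\|\omega\|$ and $\eta_t=\kappa\sigma_t+\nu\|\theta\|$, we use the threshold

$$
\zeta=\eta_u\|G\hat b\|+\eta_t\|G^\top\hat a\|+\eta_u\eta_t\|G\|_F. \tag{4}
$$

## 3 Formal Analysis

### 3.1 Triple Robustness

We measure the two imbalances by

$$
\rho^u=\min_{\Gamma_0^\top x+p=\Delta^u}\Big\{\|x\|+\tfrac2\lambda\|\Lambda_0p\|+\sqrt{\tfrac2\lambda}\,\|p\|\Big\},\qquad
\rho^t=\min_{\Lambda_0^\top y+q=\Delta^t}\Big\{\|y\|+\tfrac2\lambda\|\Gamma_0q\|+\sqrt{\tfrac2\lambda}\,\|q\|\Big\}.
$$

These are norms of $\Delta^u$ and $\Delta^t$, and they are finite for every $K$. Taking $p=0$ and $q=0$ gives

$$
\rho^u\le r^u:=\min\{\|x\|:\Gamma_0^\top x=\Delta^u\},\qquad \rho^t\le r^t:=\min\{\|y\|:\Lambda_0^\top y=\Delta^t\}.
$$

Thus $r^u$ is the smallest change in $\omega$ that restores exact balance. The quantity $\sqrt{N_0}\,r^u$ is the Mahalanobis distance between the treated and the synthetic loadings, which does not depend on factor strength.

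We measure misspecification by

$$
\mathcal E=\mathcal E_\lambda(\|\hat A-A\|),\qquad \mathcal E_\lambda(z)=\frac{\lambda^2+z^2}{2\lambda}.
$$

If $\|\hat A-A\|\le\lambda$, then $\mathcal E\le\lambda$. Finally, let $B=\Lambda_0^\top G\Gamma_0-I_K$.

**Theorem 1 (Triple robustness).** Let Assumption 1 hold.

(i) For all weights, all adjustments and every realization of the data,

$$
|\Delta^{u\top}B\Delta^t|\le\rho^u\times\rho^t\times\mathcal E .
$$

(ii) Under Assumption 2, with probability at least $1-5\delta$, the estimator (3)–(4) satisfies

$$
|\hat\tau-\tau-\xi|\ \le\ \rho^u\times\rho^t\times\mathcal E\ +\ \min\{|\Delta^{u\top}\Delta^t|,\ 2\zeta\}. \tag{5}
$$

*Proof.* See Section 6.1.

The right side of (5) is exactly zero if either set of weights balances, however poor the adjustment. If neither balances, an accurate adjustment makes the product small, and $2\zeta$ is an observable allowance for sampling error.

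**Remark 1 (An explicit form of (1)).** Suppose $\Gamma_0^\top\Gamma_0=\Lambda_0^\top\Lambda_0=\operatorname{diag}(s_1\ge\dots\ge s_K)$. This is a normalization when both matrices have full column rank. Let $p$ collect the coordinates of $\Delta^u$ with $s_k\le\lambda$. Cauchy–Schwarz gives $(\rho^u)^2\le13\sum_k(\Delta^u_k)^2/\max(s_k,\lambda)$, and likewise for $\rho^t$. Hence, if $\|\hat A-A\|\le\lambda$,

$$
\rho^u\rho^t\mathcal E\le13\,\|\Delta^u\|\,\|\Delta^t\|\,\min(1,\lambda/s_K).
$$

The last factor is an explicit counterpart of $\|B\|$ in (1).

**Remark 2 (Cross-validation and serial correlation).** The inputs may be selected in any way from $M$ candidates that each satisfy Assumption 2(a). By a union bound, (5) then holds with $\kappa=2\sqrt{\log(2M/\delta)}$.

As in [3], post-treatment shocks may also be predictable. Suppose $\varepsilon^t-\varepsilon_0\psi$ satisfies Assumption 2(b) for a fixed $\psi$. Then the same proof applies, with $\|\theta\|$ in $\eta_t$ replaced by an upper bound on $\|\theta-\psi\|$.

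### 3.2 Conditions for Consistency, and Inference

Let $s_k(A)$ denote the singular values of $A$, and define the effective number of factors

$$
K_\nu=\sum_k\min\{1,s_k(A)^2/\nu^2\}\le K.
$$

**Corollary 1 (Nuclear-norm adjustment).** Let Assumptions 1 and 2 hold with $\nu\ge\kappa\max(\sigma_u\sqrt{N_0},\sigma_t\sqrt{T_0})$. Obtain $\hat A$ by doubly centering $Y_0$ and soft-thresholding its singular values at $\nu$. Set $\lambda=2\nu$ and $\hat\mu=\bar y-\hat\tau$. With probability at least $1-8\delta$,

$$
|\hat\mu-\mu|\le2\nu\rho^u\rho^t+3\nu\|\omega\|\|\theta\|+\min\Big\{|\Delta^{u\top}\Delta^t|,\ 6\nu\big(\|\omega\|\rho^t+\rho^u\|\theta\|+\sqrt{K_\nu}\,\|\omega\|\|\theta\|\big)\Big\}.
$$

To read this bound, fix $\delta$ and let $n=\min(N_0,T_0)$. Suppose $\nu\asymp\sigma\sqrt{N_0+T_0}$, $\|\omega\|\lesssim N_0^{-1/2}$ and $\|\theta\|\lesssim T_0^{-1/2}$. Then a single estimator has error $O(\sigma/\sqrt n)$ whenever any one of the following holds:

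1. The unit weights balance, with $K$ arbitrary.
2. The time weights balance, with $K$ arbitrary.
3. $K_\nu$ and the two Mahalanobis distances are bounded, with factors of any strength.

For inference, note that $\hat\tau-\tau=\bar\varepsilon-(\hat\mu-\mu)$. Take $\delta=1/n$, which costs a factor $\sqrt{\log n}$. If $N_1T_1\log n=o(n)$, each of the three conditions gives $\hat\tau-\tau=\bar\varepsilon+o_p(\sigma/\sqrt{N_1T_1})$. A central limit theorem for $\bar\varepsilon$ at that scale therefore carries over to $\hat\tau$.

### 3.3 Optimality

**Theorem 2 (Lower bounds).** Fix nonrandom weights and $N_0,T_0\ge6$. Let $\hat\mu$ be any estimator computed from the untreated cells.

(i) Let $z_1,z_2>0$ satisfy $z_1z_2=\lambda^2$. There are two one-factor panels with the same untreated outcomes, and with $\|Y_0-A\|=z_k$ in panel $k$, such that in at least one of them

$$
|\hat\mu-\mu|\ge r^u\,r^t\,\mathcal E_\lambda(z_k)>0 .
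$$

In both panels, the estimator with $\hat A=Y_0$ and $\zeta=0$ has error exactly $\Delta^{u\top}B\Delta^t$.

(ii) Let $\bar r^u,\bar r^t,\sigma>0$. There is a two-factor panel with $r^u\le\bar r^u$ and $r^t\le\bar r^t$, in which $\varepsilon_0$ is centered Gaussian with covariance at most $\sigma^2I$, such that

$$
\mathbb P\Big(|\hat\mu-\mu|\ge\tfrac17\,\sigma\sqrt{\max(N_0,T_0)-5}\;\bar r^u\bar r^t\Big)\ge\tfrac14 .
$$

Part (i) shows that the bound in Theorem 1(i) is attained, and that no estimator beats it at both $z_1$ and $z_2$. It also shows that a tuning parameter is unavoidable. Indeed $\mathcal E_\lambda(z_k)/z_k=(z_1+z_2)/(2\lambda)$ can be arbitrarily large, so no estimator has error at most $Cr^ur^t\|\hat A-A\|$ in all panels.

Part (ii) matches Corollary 1. Suppose $K\ge2$ is bounded, $\sigma_u,\sigma_t\le\sigma$, $\bar r^u\ge\|\omega\|$ and $\bar r^t\ge\|\theta\|$. Then the minimax error is of order $\sigma\sqrt{N_0+T_0}\,\bar r^u\bar r^t$, for every shape of the panel.

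### 3.4 Comparison with the Penalized TROP Estimator

Consider one treated cell $(N,T)$. AIQV impute its outcome by $\hat\alpha_N+\hat\beta_T+\hat L_{NT}$, obtained by minimizing

$$
\sum_{(j,s)\ne(N,T)}\omega_j\theta_s(Y_{js}-\alpha_j-\beta_s-L_{js})^2+\lambda_{nn}\|L\|_* , \tag{6}
$$

where $\|\cdot\|_*$ is the nuclear norm. They set $\omega_j=\exp(-\lambda_{unit}d_j)$, where $d_j$ is the root mean squared pre-treatment distance to unit $N$, and $\theta_s=\exp(-\lambda_{time}|T-s|)$.

**Proposition 1.** Let $N_0$ and $T$ be even, $\lambda_{unit}=\log2$ and $\lambda_{time}=0$. There is a noiseless one-factor panel, with entries in $[-2,2]$, in which these unit weights balance exactly once normalized. Nevertheless, every minimizer of (6) has nonzero error for every $\lambda_{nn}\in(0,\sqrt{N_0T})$. For some $\lambda_{nn}$ the error is at least $1/27$, whatever the values of $N_0$ and $T$.

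The cause is that the unweighted penalty flattens $\omega_j$ to a multiple of $\omega_j/(\omega_j+k)$ for some $k>0$, which undoes the balance. This does not contradict (1). It shows that the span condition fails for (6). The proposition concerns given tuning parameters, as (1) does, and makes no claim about those selected by cross-validation.

## 4 Extensions

### 4.1 Sample Splitting and Robustness of Any Order

Choose disjoint sets $I_0,\dots,I_m$ of control units and disjoint sets $J_0,\dots,J_m$ of pre-treatment periods. Let $\omega$ be supported on $I_0$ and $\theta$ on $J_0$. Let $w_0$ equal $1/N_1$ on the treated units and $-\omega$ on the controls. Let $v$ equal $1/T_1$ on the treated periods and $-\theta$ on the others.

For $l=1,\dots,m$, let $\hat A_l$ be an adjustment for the block $I_l\times J_l$, and form $G_l$ from it as in Section 2.2. Obtain $w_l$ from $w_{l-1}$ by giving the units in $I_l$ the weights $-G_l^\top Y_{\cdot J_l}^\top w_{l-1}$. Define

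$$
\hat\tau_m=w_m^\top Yv .
$$

For $m=1$ this is a split-sample version of (3) with $\zeta=0$.

Let $U_l$ consist of the treated units and $I_0\cup\dots\cup I_l$. The *evaluation cells* are the blocks $U_{l-1}\times J_l$ for $1\le l\le m$, together with $U_m\times(J_0\cup\text{treated periods})$. Let $\mathcal T$ denote the outcomes in all other cells. These include the blocks $I_l\times J_l$ for $l\ge1$, and any units and periods set aside to estimate the weights.

Write $\Gamma_l,\Lambda_l$ for the loadings on $I_l$ and the factors on $J_l$, centered within those sets. Put $A_l=\Gamma_l\Lambda_l^\top$ and $B_l=\Lambda_l^\top G_l\Gamma_l-I_K$.

**Theorem 3 (Robustness of order $m+2$).** Let Assumption 1 hold, with independent shocks of mean zero and variance at most $\sigma^2$. Fix $\lambda$, and let $\omega,\theta,\hat A_1,\dots,\hat A_m$ be any functions of $\mathcal T$.

(i) The conditional bias is

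$$
\mathbb E[\hat\tau_m-\tau\mid\mathcal T]=(-1)^m\,\Delta^{u\top}B_1B_2\cdots B_m\,\Delta^t .
$$

(ii) Let $S$ be positive definite with smallest eigenvalue $s_K$, and write $|d|_S=\|S^{-1/2}d\|$. Suppose that, for $1\le l\le m$, both $\Gamma_l^\top\Gamma_l$ and $\Lambda_l^\top\Lambda_l$ lie between $S/C_0$ and $C_0S$, and $\sigma\sqrt{|J_l|}\le\lambda\le s_K$. On the event $\max_l\|\hat A_l-A_l\|\le\lambda$,

$$
\mathbb E[(\hat\tau_m-\tau)^2\mid\mathcal T]^{1/2}\le C\Big\{\lambda\Big(\frac\lambda{s_K}\Big)^{m-1}|\Delta^u|_S|\Delta^t|_S+\sigma\big(\|w_0\|+|\Delta^u|_S\big)\big(\|v\|+|\Delta^t|_S\big)\Big\},
$$

where $C$ depends only on $m$ and $C_0$.

For $m=1$, part (i) yields (1) with estimated weights and no span condition, and Theorem 1(i) bounds the result. For larger $m$, the bias is a product of $m+2$ factors.

To illustrate part (ii), let all groups have size of order $n$, with $\lambda\asymp\sigma\sqrt n$ and the four norms of order $n^{-1/2}$. Suppose $s_K\ge\sigma n^{1/2+\gamma}$ for some $\gamma>0$; strong factors correspond to $\gamma=1/2$. Then any $m\ge1+1/(2\gamma)$ gives error $O(\sigma/n)$, the order of $\bar\varepsilon$ itself.

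**Remark 3 (The bias cannot be removed exactly).** With i.i.d. Gaussian shocks, no estimator of $\mu$ is unbiased over all one-factor panels, even strong ones. Take $\Gamma_0=su$, $\Lambda_0=v$, $\Gamma_{\rm tr}=1$ and $\Lambda_{\rm post}=1/s$, for centered unit vectors $u,v$ and $|s|\ge s_0$. The observed means are affine in $s$, so the expectation of any integrable estimator extends to an entire function of $s$. It cannot equal $\mu=1/s$. A related impossibility is known for instrumental variables [11].

### 4.2 Arbitrary Assignment Patterns

Let $W$ be any binary assignment matrix and fix a treated cell $(i,t)$. Place nonnegative weights $\omega$ on $I=\{j:W_{jt}=0\}$ and $\theta$ on $J=\{s:W_{is}=0\}$. The block $I\times J$ may now contain treated cells, with total weight

$$
\pi=\sum_{j\in I,\,s\in J}\omega_j\theta_sW_{js}.
$$

Theorem 1 still applies. Let $Y_0$ be any completion of the block computed from its untreated cells, and count the imputation error as part of $\varepsilon_0$. In Assumption 2, read "control" and "pre-treatment" outcomes as the untreated outcomes in the rows $I$ and the columns $J$. The proof uses $\varepsilon_0$ only through $\|\varepsilon_0\|\le\nu$, so it is unchanged.

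The imputation error now enters $\xi$. It contributes at most $2\pi$ when the means and the imputations lie in $[-1,1]$. A term of this order cannot be avoided.

**Theorem 4 (Assignment patterns).** Fix $W$ and the weights. Consider all noiseless panels with untreated potential outcomes in $[-1,1]$ in which $\Delta^u=0$ or $\Delta^t=0$. The minimax absolute error for estimating $Y_{it}(0)$ is exactly $\pi$. Moreover, $\pi=0$ for all treated cells and all weights if and only if adoption is staggered after some reordering of the periods.

When treatment switches on and off, exact double robustness therefore requires weights supported on a fully untreated rectangle. The same holds for triple robustness.

## 5 Conclusion

Triple robustness does not need fixed weights or the span condition, provided the adjustment enters through (3). The resulting product is optimal, and sample splitting extends it to any order.

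Some limitations remain. The threshold needs upper bounds on the noise level. Assumption 2(b) restricts dependence across the treatment date, a restriction AIQV do not impose. The lower bound in Theorem 2(ii) uses correlated shocks, and we do not determine the minimax rate under independent shocks. We have not studied the estimators numerically.

## 6 Proofs

Two auxiliary lemmas are stated and proved in Section 6.7.

### 6.1 Proof of Theorem 1

*Part (i).* Write $\Delta^u=\Gamma_0^\top x+p$ and $\Delta^t=\Lambda_0^\top y+q$. Since $A=\Gamma_0\Lambda_0^\top$,

$$
\begin{aligned}
\Delta^{u\top}B\Delta^t={}&x^\top(AGA-A)y+x^\top(AG-I)\Gamma_0q+(\Lambda_0p)^\top(GA-I)y\\
&+(\Lambda_0p)^\top G\,\Gamma_0q-p^\top q .
\end{aligned}
$$

We have $1\le2\mathcal E/\lambda$. By Lemma 1, the matrices $AGA-A$, $AG-I$, $GA-I$ and $G$ have norms at most $\mathcal E$, $2\mathcal E/\lambda$, $2\mathcal E/\lambda$ and $4\mathcal E/\lambda^2$. The absolute value of the sum is therefore at most

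$$
\mathcal E\Big[\big(\|x\|+\tfrac2\lambda\|\Lambda_0p\|\big)\big(\|y\|+\tfrac2\lambda\|\Gamma_0q\|\big)+\tfrac2\lambda\|p\|\|q\|\Big].
$$

For the minimizing decompositions this is at most $\mathcal E\rho^u\rho^t$. The argument applies to any two vectors in place of $\Delta^u,\Delta^t$.

*Part (ii).* Put

$$
a=\Lambda_0\Delta^u,\quad b=\Gamma_0\Delta^t,\quad e^u=\varepsilon^u-\varepsilon_0^\top\omega,\quad e^t=\varepsilon^t-\varepsilon_0\theta .
$$

Because the weights sum to one, $\hat a-a-e^u$ and $\hat b-b-e^t$ are constant vectors. Because $\hat A$ is doubly centered, $G^\top$ and $G$ annihilate constant vectors.

Let $c=\Delta^{u\top}\Delta^t$ and $c^*=a^\top Gb$. Then $c^*-c=\Delta^{u\top}B\Delta^t$, and

$$
\hat c-c^*=e^{u\top}G\hat b+\hat a^\top Ge^t-e^{u\top}Ge^t . \tag{7}
$$

By Assumption 2(a), $G\hat b$ and $Ge^t$ are functions of the control outcomes, while $G^\top\hat a$ and $G$ are functions of the pre-treatment outcomes. Apply Lemma 2 four times. With probability at least $1-5\delta$, we have $\|\varepsilon_0\|\le\nu$ and

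$$
\begin{aligned}
|\varepsilon^{u\top}G\hat b|&\le\kappa\sigma_u\|G\hat b\|,& |\varepsilon^{u\top}Ge^t|&\le\kappa\sigma_u\|Ge^t\|,\\
|\hat a^\top G\varepsilon^t|&\le\kappa\sigma_t\|G^\top\hat a\|,& \|G\varepsilon^t\|&\le\kappa\sigma_t\|G\|_F .
\end{aligned}
$$

On this event $\|\varepsilon_0^\top\omega\|\le\nu\|\omega\|$ and $\|\varepsilon_0\theta\|\le\nu\|\theta\|$, however the weights depend on $\varepsilon_0$. Hence $\|Ge^t\|\le\eta_t\|G\|_F$, and the three terms of (7) are bounded by the three terms of (4). Thus $|\hat c-c^*|\le\zeta$.

It follows that $\tilde c=\operatorname{sign}(\hat c)(|\hat c|-\zeta)_+$ lies between $0$ and $c^*$, and is within $2\zeta$ of $c^*$. Therefore

$$
|\tilde c-c|\le\max\{|c|,|c^*-c|\}\qquad\text{and}\qquad|\tilde c-c|\le|c^*-c|+2\zeta .
$$

By (2), $\hat\tau-\tau-\xi=c-\tilde c$. Part (i) now gives (5). ∎

### 6.2 Proof of Corollary 1

Intersect the event of Section 6.1 with

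$$
\|G^\top\varepsilon^u\|\le\kappa\sigma_u\|G\|_F,\qquad|\omega^\top\varepsilon^t|\le\kappa\sigma_t\|\omega\|,\qquad|\theta^\top\varepsilon^u|\le\kappa\sigma_u\|\theta\|.
$$

By Lemma 2 the intersection has probability at least $1-8\delta$.

Weights that sum to one satisfy $\|\omega\|\ge N_0^{-1/2}$ and $\|\theta\|\ge T_0^{-1/2}$. So $\kappa\sigma_u\le\nu\|\omega\|$ and $\kappa\sigma_t\le\nu\|\theta\|$. Consequently

$$
\eta_u\le2\nu\|\omega\|,\qquad \eta_t\le2\nu\|\theta\|,\qquad |\xi-\bar\varepsilon|\le3\nu\|\omega\|\|\theta\|.
$$

The doubly centered $Y_0$ is within $\nu$ of $A$. Hence $\|\hat A-A\|\le2\nu=\lambda$ and $\mathcal E\le2\nu$. Weyl's inequality gives $s_k(\hat A)\le s_k(A)$, so

$$
\|G\|_F^2\le\sum_k\min\Big\{\frac1{4\lambda^2},\frac{s_k(A)^2}{\lambda^4}\Big\}=\frac{K_\nu}{16\nu^2}.
$$

By Lemma 1, $\|Gb\|=\|GAy+G\Gamma_0q\|\le\frac32\rho^t$. Thus $\|G\hat b\|\le\frac32\rho^t+\eta_t\|G\|_F$, and symmetrically $\|G^\top\hat a\|\le\frac32\rho^u+\eta_u\|G\|_F$. This yields

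$$
\zeta\le\tfrac32(\eta_u\rho^t+\eta_t\rho^u)+3\eta_u\eta_t\|G\|_F\le3\nu\big(\|\omega\|\rho^t+\rho^u\|\theta\|+\sqrt{K_\nu}\|\omega\|\|\theta\|\big).
$$

Substitute into (5) and use $\mu-\hat\mu=\hat\tau-\tau-\bar\varepsilon$. ∎

### 6.3 Proof of Theorem 2

In both parts the fixed effects and all shocks other than $\varepsilon_0$ are zero. All treated units share one loading, and all treated periods share one factor.

*Part (i).* Take unit vectors $u\perp\mathbf 1,\omega$ and $v\perp\mathbf 1,\theta$. Put

$$
g=\frac{z_1+z_2}{\sqrt{z_1}+\sqrt{z_2}},\qquad s_1=g\sqrt{z_1},\qquad s_2=-g\sqrt{z_2}.
$$

Then $s:=s_1-z_1=s_2+z_2$. In panel $k$ let

$$
\Gamma_0=s_ku,\quad\Lambda_0=v,\quad\Gamma_{\rm tr}=1,\quad\Lambda_{\rm post}=1/s_k,\quad\varepsilon_0=(s-s_k)uv^\top .
$$

Both panels have $Y_0=suv^\top$, $y^u=v$ and $y^t=u$. In panel $k$, $\mu=1/s_k$ and $r^u=r^t=1/|s_k|$. Since $\mathcal E_\lambda(z_k)=z_k(z_1+z_2)/(2\lambda)$,

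$$
r^ur^t\mathcal E_\lambda(z_k)=\frac{z_1+z_2}{2\lambda g^2}=\frac12\Big(\frac1{s_1}-\frac1{s_2}\Big).
$$

This is half the distance between the two values of $\mu$, which proves the bound. The last claim holds because $\xi$, $e^u$ and $e^t$ all vanish.

*Part (ii).* The construction uses the nonidentification of Gaussian errors-in-variables models [14]. By symmetry assume $N_0\ge T_0$.

Let $Q\in\mathbb R^{N_0\times(N_0-2)}$ have orthonormal columns orthogonal to $\mathbf 1,\omega$. Let $V\in\mathbb R^{T_0\times2}$ have orthonormal columns orthogonal to $\mathbf 1,\theta$. Let $Z\in\mathbb R^{(N_0-2)\times2}$ have independent standard normal entries. For each choice of sign put

$$
S_\pm=\begin{pmatrix}2&\mp1\\\mp1&1\end{pmatrix},\quad
\Gamma_0=\tfrac\sigma{\sqrt3}QZS_\pm^{1/2},\quad\Lambda_0=V,\quad
\Gamma_{\rm tr}=\begin{pmatrix}0\\\gamma\end{pmatrix},\quad
\Lambda_{\rm post}=\ell\begin{pmatrix}1\\\pm1\end{pmatrix},
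$$

where $\gamma=\sigma\bar r^u\sqrt{(N_0-5)/24}$ and $\ell=\bar r^t/\sqrt2$.

Since $\|S_\pm\|<3$, the covariance of $\operatorname{vec}(A)$ is at most $\sigma^2I$. Let $\varepsilon_0$ be centered Gaussian and independent of $Z$, with covariance $\sigma^2I-\operatorname{Cov}(\operatorname{vec}A)$.

After integrating over $Z$, the pair $(Y_0,y^t)$ is centered Gaussian, and $Y_0$ has covariance $\sigma^2I$. The remaining covariances involve the sign only through

$$
S_\pm(1,\pm1)^\top=(1,0)^\top\qquad\text{and}\qquad(1,\pm1)S_\pm(1,\pm1)^\top=1 .
$$

The vector $y^u=V\Gamma_{\rm tr}$ does not involve the sign either. So the untreated data have the same law under both signs, while $\mu=\pm\gamma\ell$. For one of the signs, $|\hat\mu-\mu|\ge\gamma\ell$ with probability at least $1/2$.

We have $r^t=\bar r^t$. The inverse Wishart mean is $\mathbb E(Z^\top Z)^{-1}=I/(N_0-5)$, and $(S_\pm^{-1})_{22}=2$. Hence

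$$
\mathbb E(r^u)^2=\frac{6\gamma^2}{\sigma^2(N_0-5)}=\frac{(\bar r^u)^2}4 .
$$

By Markov's inequality, $r^u\le\bar r^u$ with probability at least $3/4$. So some value of $Z$ has $r^u\le\bar r^u$ and conditional error probability at least $1/4$. Finally, $\gamma\ell=\sigma\sqrt{N_0-5}\,\bar r^u\bar r^t/\sqrt{48}$, and $\sqrt{48}<7$. ∎

### 6.4 Proof of Proposition 1

Let $N_0=2n$ and $Y_{js}(0)=\gamma_jf_s$, with $f_s=(-1)^s$. Set $\gamma_j=1$ for $n$ controls, $\gamma_j=-2$ for the other $n$, and $\gamma_N=0$. The corresponding weights are $1/2$, $1/4$ and $1$. Thus $\sum_j\omega_j\gamma_j=0$, which is exact balance. The counterfactual is $0$.

First solve the *complete* problem, in which the cell $(N,T)$ is included in (6) with its untreated value. For $k>0$ put

$$
p_j=\frac{\omega_j}{\omega_j+k},\qquad \bar g=\frac{\sum_jp_j\gamma_j}{\sum_jp_j},\qquad h_j=p_j(\gamma_j-\bar g).
$$

Take $\alpha=0$, $\beta=\bar gf$ and $L=hf^\top$. The residuals $R_{js}=(1-p_j)(\gamma_j-\bar g)f_s$ satisfy $\omega_jR_{js}=kh_jf_s$.

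The matrix $khf^\top$ has zero row and column sums. When $\lambda_{nn}=2k\sqrt T\|h\|$, twice this matrix is a subgradient of $\lambda_{nn}\|\cdot\|_*$ at $L$. The first-order conditions therefore hold. This value of $\lambda_{nn}$ is continuous in $k$, tends to $0$ as $k\to0$, and tends to $\sqrt{N_0T}$ as $k\to\infty$. Moreover,

$$
R_{NT}=-\frac{k\bar g}{1+k},\qquad\sum_jp_j\gamma_j=-\frac n{(1+2k)(1+4k)}\ne0 .
$$

For $k=1/2$ we get $R_{NT}=n/(15n+12)\ge1/27$.

Now let $\hat y$ be the imputation from any minimizer of (6). That minimizer also solves the complete problem with $\hat y$ in cell $(N,T)$, and its residual there is zero.

The fitted matrix of the complete problem is a proximal map in the weighted Frobenius norm, for the convex function $M\mapsto\lambda_{nn}\min_{\alpha,\beta}\|M-\alpha\mathbf 1^\top-\mathbf 1\beta^\top\|_*$. Its residual map is therefore nonexpansive. The two complete data sets differ only in cell $(N,T)$, so $|R_{NT}|\le|\hat y|$. ∎

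### 6.5 Proof of Theorem 3

Condition on $\mathcal T$ throughout. Define

$$
h_l=G_l^\top Y_{\cdot J_l}^\top w_{l-1},\qquad e_l=\varepsilon_{\cdot J_l}^\top w_{l-1},\qquad d_l=\sum_i(w_l)_i\Gamma_i,
$$

so that $d_0=\Delta^u$. Since $G_l$ and $G_l^\top$ annihilate constants, each $w_l$ sums to zero and the fixed effects cancel. Hence

$$
h_l=G_l^\top(\Lambda_ld_{l-1}+e_l),\qquad d_l=d_{l-1}-\Gamma_l^\top h_l=-B_l^\top d_{l-1}-\Gamma_l^\top G_l^\top e_l .
$$

Also $\hat\tau_m-\tau=d_m^\top\Delta^t+w_m^\top\varepsilon v$. Solving the recursion gives

$$
\hat\tau_m-\tau=(-1)^m\Delta^{u\top}B_1\cdots B_m\Delta^t-\sum_{l=1}^m(-1)^{m-l}e_l^\top G_l\Gamma_lB_{l+1}\cdots B_m\Delta^t+w_m^\top\varepsilon v. \tag{8}
$$

The vector $w_{l-1}$ depends only on the first $l-1$ evaluation blocks. Given those blocks, $e_l$ has mean zero and covariance at most $\sigma^2\|w_{l-1}\|^2I$. Likewise, given the first $m$ blocks, $w_m^\top\varepsilon v$ has mean zero and variance at most $\sigma^2\|w_m\|^2\|v\|^2$. The random terms of (8) are thus martingale differences, which proves (i).

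For (ii), any $d\in\mathbb R^K$ can be written as $\Gamma_l^\top x$ and as $\Lambda_l^\top y$, with $\|x\|,\|y\|\le\sqrt{C_0}\,|d|_S$. Lemma 1 then gives

$$
|d^\top B_ld'|\le C_0\lambda|d|_S|d'|_S,\qquad
\|G_l\Gamma_ld\|,\ \|G_l^\top\Lambda_ld\|\le\tfrac32\sqrt{C_0}\,|d|_S,\qquad\sigma\|G_l\|_F\le\tfrac12 .
$$

The first inequality implies $|B_ld|_S\le(C_0\lambda/s_K)|d|_S$. So the first term of (8) is at most $C_0^m\lambda(\lambda/s_K)^{m-1}|\Delta^u|_S|\Delta^t|_S$ in absolute value.

Next, $\|w_l\|^2=\|w_{l-1}\|^2+\|h_l\|^2$ and $|d_l|_S\le|d_{l-1}|_S+\sqrt{C_0}\|h_l\|$. Furthermore,

$$
\mathbb E\|h_l\|^2\le\tfrac94C_0\,\mathbb E|d_{l-1}|_S^2+\tfrac14\mathbb E\|w_{l-1}\|^2 .
$$

By induction, $\mathbb E\|w_l\|^2\le C(\|w_0\|^2+|\Delta^u|_S^2)$ for $l\le m$. Since $\lambda\le s_K$, we also have $\|G_l\Gamma_lB_{l+1}\cdots B_m\Delta^t\|\le C|\Delta^t|_S$. Summing the variances of the martingale differences in (8) proves (ii). ∎

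### 6.6 Proof of Theorem 4

For the upper bound, compute the SDID prediction with zeros in the treated cells of $I\times J$. Without this substitution the prediction would be exact, by (2). The substitution changes it by at most $\pi$.

For the lower bound, let $H=(W_{js})_{j\in I,s\in J}$. Order the rows as $(I,i)$ and the columns as $(J,t)$, and consider the two matrices of untreated potential outcomes

$$
L^{+}=\begin{pmatrix}H&-H\theta\\ \omega^\top H&-\pi\end{pmatrix},\qquad
L^{-}=\begin{pmatrix}-H&-H\theta\\ \omega^\top H&\pi\end{pmatrix}.
$$

Set all remaining entries to zero. Both matrices have entries in $[-1,1]$, and they agree on every untreated cell.

In $L^+$, row $i$ is the $\omega$-average of the rows in $I$. Taking the rows as loadings and the identity as factors gives $\Delta^u=0$. In $L^-$, column $t$ is the $\theta$-average of the columns in $J$, so in the same way $\Delta^t=0$. The two targets differ by $2\pi$, so any estimator errs by at least $\pi$ in one of the panels.

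Finally, $\pi>0$ for some cell and some weights exactly when there are $i,j,s,t$ with $W_{it}=W_{js}=1$ and $W_{is}=W_{jt}=0$. No such indices exist exactly when the units' sets of treated periods are nested. That is staggered adoption up to a reordering of periods. ∎

### 6.7 Auxiliary Lemmas

**Lemma 1.** Let $A$ and $X$ be matrices of the same size. Put $z=\|X-A\|$, $G=(X^\top X+\lambda^2I)^{-1}X^\top$ and $\mathcal E=\mathcal E_\lambda(z)$. Then

$$
\|AGA-A\|\le\mathcal E,\qquad\|GA-I\|,\ \|AG-I\|\le\frac{2\mathcal E}\lambda,\qquad\|G\|\le\frac1{2\lambda},\qquad\|GA\|,\ \|AG\|\le1+\frac z{2\lambda}.
$$

*Proof.* Put $E=X-A$ and

$$
F=\begin{pmatrix}\lambda I\\X\end{pmatrix},\qquad D=\begin{pmatrix}\lambda I\\E\end{pmatrix},\qquad C=\begin{pmatrix}E^\top\\-\lambda I\end{pmatrix}.
$$

Direct multiplication gives

$$
(F^\top F)^{-1}F^\top D=I-GA,\qquad C^\top F=-\lambda A,\qquad C^\top D=0 .
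$$

Let $P=F(F^\top F)^{-1}F^\top$, an orthogonal projection. As in the usual proof of Buzano's inequality, we subtract $I/2$ from it:

$$
\lambda(AGA-A)=C^\top PD=C^\top\big(P-\tfrac12I\big)D .
$$

Since $\|P-\frac12I\|=\frac12$ and $\|C\|=\|D\|=\sqrt{\lambda^2+z^2}$, the first bound follows.

Next, $\|(F^\top F)^{-1}F^\top\|\le1/\lambda$, so $\|I-GA\|\le\sqrt{\lambda^2+z^2}/\lambda\le2\mathcal E/\lambda$. The singular values of $G$ have the form $s/(s^2+\lambda^2)\le1/(2\lambda)$. Also $GA=GX-GE$ with $\|GX\|\le1$. The bounds involving $AG$ follow by transposition, because $G^\top=(XX^\top+\lambda^2I)^{-1}X$. ∎

**Lemma 2.** Suppose $\mathbb E[e^{v^\top Z}\mid\mathcal F]\le e^{\sigma^2\|v\|^2/2}$ for all $v$, and let $M$ be an $\mathcal F$-measurable matrix or row vector. Then

$$
\mathbb P(\|MZ\|>\kappa\sigma\|M\|_F)\le\sqrt2\,e^{-\kappa^2/4}.
$$

For $\kappa=2\sqrt{\log(2/\delta)}$ the right side is at most $\delta$.

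*Proof.* Condition on $\mathcal F$, and assume $\sigma>0$ and $M\neq0$, the other cases being trivial. For a unit vector $v$ and an independent standard normal $g$,

$$
\mathbb E\,e^{(v^\top Z)^2/(4\sigma^2)}=\mathbb E\,e^{g\,v^\top Z/(\sqrt2\sigma)}\le\mathbb E\,e^{g^2/4}=\sqrt2 .
$$

By the singular value decomposition, $\|MZ\|^2/\|M\|_F^2$ is a convex combination of such squares $(v^\top Z)^2$. Jensen's inequality gives $\mathbb E\exp\{\|MZ\|^2/(4\sigma^2\|M\|_F^2)\}\le\sqrt2$, and Markov's inequality completes the proof. ∎
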